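# Simple Budgets for Multidimensional Delegation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal delegates $n$ real-valued decisions to an agent who observes the state. Both have quadratic losses, the agent's ideal action is offset from the principal's by a known bias, and transfers are unavailable. A natural rule is a budget, which puts a price on each decision and caps the total. Frankel (2016) proved that a linear budget is optimal when the states are i.i.d. normal. For other priors the optimal mechanism can be intricate, and it was not known how far budgets can be from optimal.

We resolve this question for independent states. If the marginals are unimodal, an explicit budget has loss within a universal constant of the best randomized mechanism, and we give a formula for the optimal loss up to constants. Without unimodality, budgets can lose an unbounded factor. They are nevertheless within $O(1/\delta^2)$ of any mechanism that faces $1+\delta$ times the bias. For i.i.d. states with finite variance and equal biases, we find the exact limit of the optimal total loss and show that budgets attain it. With correlated states, even the best deterministic mechanism can lose an unbounded factor.

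## 1 Introduction

This paper asks how well one budget can govern many decisions. A *principal* must choose an action in $\mathbb R^n$ but does not know the ideal one. An *agent* knows it, and would like to overshoot it by a known vector. The principal cannot pay the agent, but she can restrict his options. For instance, a head office may let a division manager choose the investments in $n$ projects, knowing that he likes each project a little too much. She could cap each investment separately. It is usually much better to cap a weighted total, so that spending more on one project means spending less on another.

Finding the best restriction is a multidimensional screening problem. Frankel (2016) solved it for i.i.d. normal states, where a half-space of actions is optimal. For other distributions he proved an additive guarantee: under half-spaces, the loss *per decision* vanishes as $n$ grows. Kleiner (2026) gave necessary and sufficient conditions for optimality. He showed that with just two uniform states, the optimal set can already be nonconvex with a curved boundary.

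These results leave open whether budgets are close to optimal for general priors. The additive guarantee does not decide the matter, because the optimal loss per decision vanishes too. A multiplicative guarantee needs a lower bound on the loss of every mechanism, including randomized ones. To our knowledge, none was known outside the cases where budgets are exactly optimal.

**Our Contributions.** We work in Frankel's model with quadratic losses and a constant bias $b$. Our budgets may have nonlinear prices and isolated fallback actions, as defined in Section 2.

- With independent unimodal states, an explicit budget is an $O(1)$-approximation for every $n$ and $b$. The optimal loss is $\Theta\big(\sum_i b_i^2\,\mathbb E\min\{1,(\theta_i-m_i)^2/\|b\|^2\}\big)$, where $m_i$ is the mode of state $\theta_i$. For log-concave marginals, a half-space or full discretion is a $78$-approximation.
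- With arbitrary independent states, no constant approximation by budgets exists. However, budgets are within $O(1/\delta^2)$ of the optimal loss for bias $(1+\delta)b$.
- With many i.i.d. states and equal biases, budgets are a $(1+o(1))$-approximation whenever the limiting loss is positive, and we identify that limit. If the support is an interval, Frankel's half-space is asymptotically optimal.
- With correlated states, deterministic mechanisms can be arbitrarily worse than randomized ones, already for $n=3$. They still achieve the $O(1/\delta^2)$ guarantee against bias $(1+\delta)b$.

Our lower bounds come from relaxing the problem to $n$ one-dimensional convex programs, linked only through the number $\|b\|$. Our upper bounds turn solutions of these programs into prices. We have not optimized the constants.

**Roadmap.** Section 2 defines the model and Section 3 reviews earlier work. Section 4 develops the relaxation and treats unimodal states. Section 5 covers arbitrary independent states, and Section 6 covers correlated ones.

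## 2 Model

The state $\theta\in\mathbb R^n$ is drawn from a known prior $F$ with marginals $F_i$, and only the agent observes it. Action $a\in\mathbb R^n$ gives the principal loss $\|a-\theta\|^2$ and the agent loss $\|a-\theta-b\|^2$. The bias $b\ne0$ is known, and we write $B=\|b\|$.

A *mechanism* measurably assigns a lottery $a(\theta)$ with finite second moment to each state in a set $\Theta$ of probability one. It must be incentive compatible:
$$\mathbb E\|a(\theta)-\theta-b\|^2\le \mathbb E\|a(\theta')-\theta-b\|^2\qquad\text{for all }\theta,\theta'\in\Theta .$$
Its *loss* is $\mathbb E\|a(\theta)-\theta\|^2$, averaged over both the state and the lottery. Let $\mathrm{OPT}(b)$, or simply $\mathrm{OPT}$, be the infimum of the loss over mechanisms.

A deterministic mechanism amounts to a closed *delegation set* $D$, from which the agent picks a point nearest to $\theta+b$. We write $L(D)$ for its loss. Our guarantees for budgets, positive and negative, hold however the agent breaks ties. Full discretion, $D=\mathbb R^n$, has loss $B^2$.

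A *budget set* has the form $S=\{a:\sum_i P_i(a_i)\le0\}$ for continuous price functions $P_i$, with the allowance absorbed into the prices. A *budget mechanism* is a delegation set $D=S\cup N$. Here $S$ is a budget set, and each point of $N$ is at distance at least $3B$ from every other point of $D$. We call the points of $N$ *fallback actions*. They limit the damage in rare states that lie far outside the budget.

For any closed $S$, we call $S\cup N$ a *completion* of $S$ if $N$ is maximal with this separation property. Completions exist by Zorn's lemma. By maximality, every point of $\mathbb R^n$ is within $3B$ of a completion. (Our upper bounds also hold, with the same proofs, if one simply permits every action at distance at least $3B$ from $S$.)

**Example 1.** In the investment problem, $\theta_i$ is the efficient spending on project $i$ and $b_i$ is the manager's taste for that project. Linear prices $P_i(a_i)=b_i(a_i-\mathbb E\theta_i)$ give Frankel's half-space.

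**Example 2.** Suppose that each project is either worthless or needs exactly $d$, and that $0<b_i<d/2$. The prices $P_i(a_i)=\min\{|a_i|,|a_i-d|\}$ give the budget set $\{0,d\}^n$, which has loss zero. Nonlinear prices are therefore needed for a multiplicative guarantee.

## 3 Related Work

**One-Dimensional Delegation.** The literature following Holmström (1984) characterizes when an interval is optimal; see Alonso and Matouschek (2008) and Amador and Bagwell (2013). Kováč and Mylovanov (2009) study when randomization helps.

**Multidimensional Delegation.** The closest papers are Frankel (2016) and Kleiner (2026), discussed above. Kleiner also characterizes when a linear budget is exactly optimal. Like him, we describe a mechanism by the agent's indirect utility, following Rochet (1987). Koessler and Martimort (2012) consider two decisions and a scalar state.

Frankel (2014) and Alonso, Gan and Hu (2026) optimize against worst-case agent preferences. A recent preprint on guardrail design (arXiv:2612.31995) optimizes against worst-case priors with given second moments. The half-space calculation in Section 4.5 uses only such moments, and we claim no novelty for it. What is new there is the comparison with the optimum for each fixed prior.

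**Linking Decisions.** Jackson and Sonnenschein (2007) show that quotas approach efficiency over many copies of a problem. Ball and Kattwinkel (2023) give tight worst-case error bounds for quotas with finitely many types. Our bounds are relative to the optimum of each instance.

**Simple Versus Optimal Mechanisms.** Our question parallels those of Hartline and Roughgarden (2009) for auctions and Babaioff et al. (2020) for selling independent items. Giving the benchmark a slightly harder instance is in the spirit of Bulow and Klemperer (1996). In a discrete delegation model, Khodabakhsh, Pountourakis and Taggart (2024) split the principal's objective into a part aligned with the agent and a bias term. Lemma 1 uses a split of this kind.

## 4 Budgets with Unimodal States

A distribution on $\mathbb R$ is *unimodal* with mode $m$ if its distribution function is convex on $(-\infty,m)$ and concave on $(m,\infty)$. An atom at $m$ is allowed, and we make no moment assumptions.

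**Theorem 1.** *Let the states be independent and unimodal with modes $m_i$, and define*
$$\Phi=\sum_i b_i^2\;\mathbb E\min\Big\{1,\frac{(\theta_i-m_i)^2}{4B^2}\Big\}.$$
*Let $D$ be a completion of the budget set*
$$\Big\{a:\ \sum_i b_i\tanh\frac{a_i-m_i}{2B}\ \le\ \mathbb E\sum_i b_i\tanh\frac{\theta_i-m_i}{2B}\Big\}.$$
*Then $\Phi/8\le \mathrm{OPT}\le L(D)\le 2000\,\Phi$.*

The proof rests on three lemmas, none of which uses unimodality. Section 4.1 relaxes an arbitrary mechanism to a price schedule. Section 4.2 uses independence to split the relaxation across decisions. Section 4.3 converts prices back into a delegation set.

### 4.1 Loss Decomposition

If the principal could charge money, she would cancel the bias with a marginal price of $b$. Without money, she must imitate each payment by distorting the action. Moving the action a distance $s$ against the bias costs the agent about $Bs$ and costs her $s^2$. A payment $v$ thus costs her about $v^2/B^2$. She wants marginal prices close to $b$ and a total bill that varies little. The next definition captures both goals.

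Call $p:\mathbb R^n\to\mathbb R$ *semiconcave* if $p(x)-\|x\|^2/2$ is concave. A *tariff* for $(F,b)$ is a pair $(p,g)$, with $p$ semiconcave and $g:\mathbb R^n\to\mathbb R^n$ measurable, such that for $F$-almost every $\theta$,
$$p(\theta+y)\le p(\theta)+(b+g(\theta))\cdot y+\tfrac12\|y\|^2\qquad\text{for all }y. \tag{1}$$
Its *cost* is
$$\mathbb E\|g(\theta)\|^2+\operatorname{Var}(p(\theta))/B^2 .$$

**Lemma 1.** *Suppose a mechanism has finite loss $L$, and let $\epsilon\in(0,1]$. Then there is a tariff $(p,g)$ with $p$ bounded,*
$$\mathbb E\|g(\theta)\|^2\le L/\epsilon^2,\qquad\text{and}\qquad \operatorname{Var}p(\theta)\le(1+\epsilon/2)^2B^2L .$$
*In particular, $\epsilon=1$ gives a tariff of cost at most $13L/4$.*

*Proof.* For $\theta\in\Theta$, let $e(\theta)=\mathbb E\,a(\theta)-\theta$ and $\ell(\theta)=\mathbb E\|a(\theta)-\theta\|^2$, with expectations over the lottery. Then $\|e\|\le\sqrt\ell$. Define the agent's normalized loss
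$$u(x)=\inf_{\theta'\in\Theta}\tfrac12\big(\mathbb E\|a(\theta')-x-b\|^2-B^2\big).$$
We have $u\ge-B^2/2$. The function $u(x)-\|x\|^2/2$ is an infimum of affine functions, so $u$ is semiconcave.

At $x=\theta\in\Theta$ the infimum is attained at $\theta'=\theta$. This splits the principal's loss into an aligned term and a bias term:
$$\ell(\theta)=2u(\theta)+2\,b\cdot e(\theta).$$
Consequently
$$-B\sqrt{\ell}\le u\le B\sqrt\ell+\ell/2\qquad\text{on }\Theta. \tag{2}$$
Taking $\theta'=\theta$ in the definition of $u(\theta+y)$ also gives
$$u(\theta+y)\le u(\theta)+(b-e(\theta))\cdot y+\tfrac12\|y\|^2 .$$

Let $T=(\epsilon+\epsilon^2/2)B^2$ and $p=\min\{u,T\}$, which is bounded and semiconcave. Set $g=-e$ where $u\le T$, and $g=-b$ where $u>T$. Then (1) holds on $\Theta$. By (2), $p\ge-B\sqrt\ell$ on $\Theta$. There are two cases.

- *Case 1: $\sqrt\ell\le\epsilon B$.* By (2), $u\le(1+\epsilon/2)B\sqrt\ell\le T$. So $p=u$ and $\|g\|=\|e\|\le\sqrt\ell$.
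- *Case 2: $\sqrt\ell>\epsilon B$.* Then $p\le T\le(1+\epsilon/2)B\sqrt\ell$, and $\|g\|\le\max\{\sqrt\ell,B\}\le\sqrt\ell/\epsilon$.

In both cases $|p|\le(1+\epsilon/2)B\sqrt\ell$ and $\|g\|\le\sqrt\ell/\epsilon$. Squaring and taking expectations proves the lemma. ∎

### 4.2 Lower Bounds via Separation

Define one-dimensional tariffs for $(F_i,b_i)$ in the same way, but keep the full norm $B$ in their cost. Let $Q_i(b)$ be the infimum of this cost. It depends only on $F_i$, $b_i$ and $B$.

Independence lets us average out the other decisions without raising the cost. The argument is the classical projection of Hájek (1968).

**Lemma 2.** *Let the states be independent, and let $(p,g)$ be a tariff of finite cost with $p$ bounded. Then there are tariffs $(p_i,g_i)$ for $(F_i,b_i)$ with*
$$\sum_i\mathbb E\,g_i(\theta_i)^2\le\mathbb E\|g(\theta)\|^2\qquad\text{and}\qquad\sum_i\operatorname{Var}p_i(\theta_i)\le\operatorname{Var}p(\theta).$$
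*Consequently $\sum_iQ_i(b)\le\frac{13}4\mathrm{OPT}(b)$.*

*Proof.* Let $p_i(t)=\mathbb E\,p(t,\theta_{-i})$, and let $g_i(t)$ be the $i$th coordinate of $\mathbb E\,g(t,\theta_{-i})$. Averages of semiconcave functions are semiconcave. By Fubini's theorem, for $F_i$-almost every $t$, inequality (1) holds at $(t,\theta_{-i})$ for almost every $\theta_{-i}$. Restricting $y$ to the $i$th axis and averaging over $\theta_{-i}$ shows that $(p_i,g_i)$ is a tariff.

The first inequality of the lemma is Jensen's. For the second, the variables $p_i(\theta_i)-\mathbb Ep$ are the orthogonal projections of $p(\theta)-\mathbb Ep$ onto the spaces of mean-zero functions of $\theta_i$. These spaces are mutually orthogonal by independence, so Bessel's inequality applies. The last claim follows from Lemma 1 with $\epsilon=1$. ∎

### 4.3 From Prices to Delegation Sets

Consider a state at which the price is small and the marginal price is close to $b$. The agent should then choose an action close to the state, unless a distant action is unusually cheap. The next lemma makes this precise. The lower bound in (3) rules out such cheap actions.

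**Lemma 3.** *Let $P:\mathbb R^n\to\mathbb R$ be continuous, let $D$ be a completion of $S=\{P\le0\}$, and let $a$ be the agent's choice from $D$ in state $\theta$.*

*(i) Always $\|a-\theta\|\le4B$. If some point of $S$ is at distance less than $3B/2$ from $\theta+b$, then $a\in S$.*

*(ii) Suppose that $M\ge1$, $\eta\in(0,1]$, $v\in\mathbb R$ and $\gamma\ge0$ satisfy, for all $y$,*
$$-M\gamma^2-\tfrac{1-\eta}2\|y\|^2\ \le\ P(\theta+y)-v-b\cdot y\ \le\ M(\gamma^2+\|y\|^2). \tag{3}$$
*Then $\|a-\theta\|^2\le\max\{400M^2,\,8M/\eta\}\,(\gamma^2+v^2/B^2)$.*

*Proof.* (i) The point $\theta+b$ is within $3B$ of $D$, which gives the first claim. If it is at distance less than $3B/2$ from $S$, then it is at distance more than $3B/2$ from every fallback action.

(ii) Let $r^2=\gamma^2+v^2/B^2$. If $r>B/(5M)$, part (i) gives $\|a-\theta\|^2\le16B^2\le400M^2r^2$. So assume $r\le B/(5M)$.

Put $t=(v+2Mr^2)/B^2$. The vector $(\gamma,tB)$ differs from $(\gamma,v/B)$ by $2Mr^2/B\le2r/5$, so its norm is at most $7r/5$. Hence
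$$\gamma^2+t^2B^2\le2r^2\qquad\text{and}\qquad|t|\le7/25 .$$
The upper bound in (3) now gives $P(\theta-tb)\le v-tB^2+2Mr^2=0$. Thus $\theta-tb$ lies in $S$, at distance $(1+t)B<3B/2$ from $\theta+b$. By (i), $a\in S$.

Write $y=a-\theta$. The agent weakly prefers $a$ to $\theta-tb$, so $\|y-b\|^2\le(1+t)^2B^2$. That is,
$$\|y\|^2-2\,b\cdot y\le2tB^2+t^2B^2\le2v+4Mr^2+2r^2 .$$
Since $P(a)\le0$, the lower bound in (3) gives
$$2\,b\cdot y\le-2v+2M\gamma^2+(1-\eta)\|y\|^2 .$$
Adding the last two inequalities yields $\eta\|y\|^2\le8Mr^2$. ∎

### 4.4 Proof of Theorem 1

It remains to bound $Q_i(b)$ from below. We use Poincaré inequalities, which prevent the bill from being flat when its slope is close to $b_i$.

**Lemma 4.** *Let $G$ be a distribution on $\mathbb R$ with a density and variance $\sigma^2$. Suppose that $\operatorname{Var}_G q\le c\,\mathbb E_G(q')^2$ for all locally Lipschitz $q$. Then every tariff for $(G,b_i)$ costs at least $b_i^2\sigma^2/(B^2+c)$.*

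*Proof.* Let $(p,g)$ be a tariff and put $q(t)=p(t)-b_it$. A semiconcave function is locally Lipschitz, and (1) forces $q'=g$ almost everywhere under $G$. The triangle inequality for standard deviations and Cauchy–Schwarz give
$$|b_i|\sigma\le\sqrt{\operatorname{Var}p}+\sqrt{c\,\mathbb Eg^2}\le\sqrt{B^2+c}\;\sqrt{\operatorname{Var}(p)/B^2+\mathbb Eg^2}. \qquad∎$$

*Proof of Theorem 1.* We begin with the lower bound. Khinchine's theorem states that a unimodal variable with mode $m_i$ has the law of $m_i+UZ$, where $U$ is uniform on $[0,1]$ and independent of $Z$ (Dharmadhikari and Joag-Dev 1988, Chapter 1).

Fix a tariff for $(F_i,b_i)$. By the law of total variance, its cost is at least the average over $z$ of its cost conditional on $Z=z$. Given $Z=z\ne0$, the state is uniform on an interval of length $|z|$. This law has variance $z^2/12$ and satisfies the Poincaré inequality with $c=z^2/\pi^2$. With $x=z^2/(12B^2)$, Lemma 4 bounds the conditional cost below by
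$$\frac{b_i^2\,x}{1+12x/\pi^2}\ \ge\ \frac49\,b_i^2\min\{1,x\}\ \ge\ \frac49\,b_i^2\;\mathbb E\min\Big\{1,\frac{U^2z^2}{4B^2}\Big\}.$$
The first step uses $1+12/\pi^2<9/4$. The second uses $\mathbb EU^2=1/3$ and concavity. For $z=0$ the bound is trivial. Averaging over $z$ and summing over $i$ gives $\sum_iQ_i(b)\ge\frac49\Phi$. By Lemma 2, $\mathrm{OPT}\ge\frac{16}{117}\Phi\ge\Phi/8$.

For the upper bound, let $T_i=\tanh\frac{\theta_i-m_i}{2B}$. The budget set is $\{P\le0\}$ for
$$P(a)=2B\sum_ib_i\Big(\tanh\frac{a_i-m_i}{2B}-\mathbb ET_i\Big).$$
We have $\partial_iP(\theta)=b_i(1-T_i^2)$. The Hessian of $P$ is diagonal, with entries of absolute value at most $\max_{0\le s\le1}s(1-s^2)<2/5$. Let $v=P(\theta)$ and $\gamma=\|\nabla P(\theta)-b\|$. Taylor's theorem gives
$$|P(\theta+y)-v-b\cdot y|\le\gamma\|y\|+\tfrac15\|y\|^2\le\gamma^2+\tfrac9{20}\|y\|^2 .$$
So (3) holds with $M=1$ and $\eta=1/10$. Lemma 3 and independence now give
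$$L(D)\le400\;\mathbb E\big[\gamma^2+v^2/B^2\big]=400\sum_ib_i^2\big(\mathbb ET_i^4+4\operatorname{Var}T_i\big)\le2000\,\Phi .$$
The last step uses $\tanh^2s\le\min\{1,s^2\}$. ∎

### 4.5 Linear Budgets

Theorem 1 fails for half-spaces, even with one decision.

**Example 3.** Let $n=1$ and $b=1$. Let $\theta$ equal $0$ with probability $1-\rho$, and otherwise be uniform on $[0,R]$. Then $\Phi\le\rho$, so $\mathrm{OPT}=O(\rho)$. Any floor, and any cap of at least $1/2$, has loss at least $(1-\rho)/4$. Any lower cap has loss at least $\rho\,\mathbb E(RU-\frac12)_+^2$ with $U$ uniform on $[0,1]$, and this is unbounded in $R$.

Log-concavity excludes such tails.

**Theorem 2.** *Let the states be independent and log-concave with variances $\sigma_i^2$, and let $\Psi=\sum_ib_i^2\sigma_i^2/(B^2+\sigma_i^2)$. Then $\mathrm{OPT}\ge\Psi/39$, and either a half-space or full discretion has loss at most $2\Psi$.*

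*Proof.* Bobkov (1999) proved that a log-concave distribution on $\mathbb R$ with variance $\sigma^2$ satisfies the hypothesis of Lemma 4 with $c=12\sigma^2$. Lemmas 2 and 4 therefore give $\Psi/12\le\frac{13}4\mathrm{OPT}$.

If $\Psi>B^2/2$, full discretion has loss less than $2\Psi$. Otherwise, take $w$ with $w\cdot b>0$, let $\hat w=w/\|w\|$, and offer $H_w=\{a:w\cdot a\le w\cdot\mathbb E\theta\}$.

The component of $a-\theta$ orthogonal to $w$ equals that of $b$. The component along $\hat w$ is $\min\{\hat w\cdot b,\ \hat w\cdot(\mathbb E\theta-\theta)\}$, whose square is at most $(\hat w\cdot(\theta-\mathbb E\theta))^2$. Hence
$$L(H_w)\le\frac{B^2\|w\|^2-(w\cdot b)^2+\operatorname{Var}(w\cdot\theta)}{\|w\|^2}. \tag{4}$$
Choose $w_i=b_iB^2/(B^2+\sigma_i^2)$. Then $w\cdot b=B^2-\Psi$ and $B^2\|w\|^2+\operatorname{Var}(w\cdot\theta)=B^2(w\cdot b)$. Using $\|w\|\ge(w\cdot b)/B$, we get
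$$L(H_w)\le\frac{(w\cdot b)\,\Psi}{\|w\|^2}\le\frac{B^2\Psi}{B^2-\Psi}\le2\Psi . \qquad∎$$

## 5 Arbitrary Independent States

We now drop unimodality. Section 5.1 shows that budgets then have no constant guarantee. Section 5.2 shows that they can fail only when the optimal loss is extremely sensitive to the size of the bias. Section 5.3 shows that the difficulty disappears when one decision is repeated many times.

### 5.1 Impossibility

**Theorem 3.** *For every integer $k\ge4$, there is an instance with independent, finitely supported states in which every budget mechanism has loss more than $(k/600)\,\mathrm{OPT}$.*

In our instance, one decision is rarely needed but always tempts the agent. The principal must charge for it by distorting the other decisions. Their states lie on a lattice, spaced so that the agent is exactly indifferent about moving up one step. A good mechanism uses one budget on ordinary days and a different one on rare days. A single budget cannot do both jobs.

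*Proof.* Let $\beta=k^{-1/2}$. Take $n$ large in terms of $k$, and set $h=n^{-1/2}$, $\rho=n^{-6}$ and $\xi=n^{-2}$. The decisions are $0,1,\dots,n$.

- Decision $0$ has bias $\beta$. Its state is $\beta$ with probability $\rho$, and $0$ otherwise.
- Each decision $j\ge1$ has bias $h$. Its state $y_j$ is uniform on $\{0,2h,\dots,2(k-1)h\}$.

Thus $B^2=1+\beta^2\le5/4$. Let $Y$ denote the support of $y=(y_1,\dots,y_n)$.

**A good mechanism.** Let $Z=h\sum_j(y_j-\mathbb Ey_j)$. Offer the set $(\{0\}\times Y)\cup(\{\beta\}\times H)$, where
$$H=\Big\{x\in\mathbb R^n:\ h\sum_j(x_j-\mathbb Ey_j)\le-\beta^2\Big\}.$$
The point $y+h\mathbf 1$ is at distance $1$ from $Y$, attained at $y$, and we break ties in favor of $y$. Its distance from $H$ is $(1+\beta^2+Z)_+$. Suppose that $|Z|\le\beta^2/4$.

- In state $(0,y)$, the two parts of the set give the agent losses $1+\beta^2$ and at least $(1+\frac34\beta^2)^2$. He chooses $(0,y)$, and the principal loses nothing.
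- In state $(\beta,y)$, they give him $1+4\beta^2$ and at most $\beta^2+(1+\frac54\beta^2)^2<1+4\beta^2$. He chooses the second part, and the principal loses $(\beta^2+Z)^2\le\frac{25}{16}\beta^4$.

In every state, the chosen action is within $\sqrt2$ of the agent's ideal point, so the principal loses at most $8$. Hoeffding's inequality gives $\Pr[|Z|>\beta^2/4]\le2e^{-n/(32k^4)}$. Hence $\mathrm{OPT}\le2\rho\beta^4$ for large $n$.

**Every budget is worse.** Suppose that a budget mechanism $S\cup N$ with prices $P_j$ has loss at most $\rho\beta^2/300$. We derive a contradiction, which proves the theorem.

The agent chooses $a$ to maximize his *gain*
$$\Gamma(\theta,a)=b\cdot(a-\theta)-\tfrac12\|a-\theta\|^2 .$$
Call $y$ *good* if his choice in state $(0,y)$ is within $\xi$ of $(0,y)$. In that case no permitted action gives him gain more than $2\xi$ in that state. By Markov's inequality, $y$ fails to be good with probability at most $\rho/\xi^2=n^{-2}$.

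We claim that some $y\in Y$ has all of the following properties.

1. The point $y$ is good, and so is each lower neighbor $y-2he_j$ with $y_j>0$.
2. The action chosen in state $(\beta,y)$ is within $\beta/10$ of $(\beta,y)$.
3. At most $3n\beta^2$ coordinates of $y$ are zero.

The first property fails with probability at most $(n+1)/n^2$. Each of the others fails with probability at most $1/3$, by Markov's inequality. This proves the claim.

Fix such a $y$. Let $u$ and $w$ be the actions chosen in states $(0,y)$ and $(\beta,y)$. They are distinct and less than $3B$ apart, so neither is a fallback action, and both lie in $S$.

Build an action $z$ as follows. Set $z_0=w_0$. For $j\ge1$, let $z_j$ be whichever of $u_j$ and $w_j$ is cheaper under $P_j$. Then $z$ costs no more than $w$, so $z\in S$. Write $d_j=z_j-y_j$.

We next show that
$$y_j>0\ \text{ and }\ d_j\ge-h\qquad\Longrightarrow\qquad hd_j\ge-10\xi. \tag{5}$$
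We may assume $d_j<0$. Replacing $u_j$ by $z_j$ in $u$ does not raise the price, so the resulting action lies in $S$. Consider its gain in state $(0,y-2he_j)$. Coordinate $j$ contributes $-d_j(2h+d_j)/2\ge h|d_j|/2$. The other coordinates together contribute at least $-3\xi$. This neighbor is good, so $h|d_j|/2-3\xi\le2\xi$, which proves (5).

Finally, we evaluate $z$ in state $(0,y)$. Put
$$s^2=(w_0-\beta)^2+\sum_{j\ge1}d_j^2\le\beta^2/100+\xi^2\le\beta^2/50 .$$
Let $A$ be the set of $j\ge1$ with $y_j=0$ or $d_j<-h$. Then $|A|\le3n\beta^2+ns^2\le4n\beta^2$. We use Cauchy–Schwarz on $A$ and (5) outside $A$:
$$\Gamma((0,y),z)=\frac{\beta^2-s^2}2+h\sum_{j\ge1}d_j\ \ge\ \frac{\beta^2-s^2}2-2\beta s-10n\xi\ \ge\ \frac{\beta^2}5-\frac{10}n .$$
For large $n$ this exceeds $2\xi$, contradicting the fact that $y$ is good. ∎

### 5.2 Approximation Against a Larger Bias

The instance above relies on exact indifference. Comparing with a slightly more biased agent removes such knife-edge cases.

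**Theorem 4.** *Let the states be independent, and let $\delta\in(0,1]$. If some mechanism has loss $L$ for bias $(1+\delta)b$, then some budget mechanism has loss at most $20800\,L/\delta^2$ for bias $b$.*

In particular, budgets are an $O(c/\delta^2)$-approximation whenever $\mathrm{OPT}((1+\delta)b)\le c\cdot\mathrm{OPT}(b)$.

The proof scales down a tariff for the larger bias, which leaves slack in its curvature. We then use that slack to smooth the tariff by sup-convolution, as in Lasry and Lions (1986). This step does not need independence.

**Lemma 5.** *Let $\delta\in(0,1]$, and let $(p,g)$ be a tariff for $(F,(1+\delta)b)$ of finite cost $C$, computed with norm $(1+\delta)B$. Then there is a continuous $P$ such that every completion of $\{P\le0\}$ has loss at most $6400\,C/\delta^2$ for bias $b$. If $p$ is a sum of functions of single coordinates, so is $P$.*

*Proof.* Shift $p$ so that $\mathbb Ep(\theta)=0$. Set
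$$\kappa=\frac1{1+\delta},\qquad\eta=\frac{1-\kappa}2\ge\frac\delta4,\qquad\mu=\kappa+\eta=1-\eta .$$
Define
$$P(a)=\sup_{x\in\mathbb R^n}\Big\{\kappa p(x)+b\cdot(a-x)-\frac\mu2\|a-x\|^2\Big\}.$$
If $p$ is a sum over coordinates, the supremum splits over coordinates.

Fix a state $\theta$ at which (1) holds, and let $v=\kappa p(\theta)$ and $\gamma=\kappa\|g(\theta)\|$. Taking $x=\theta$ gives
$$P(\theta+y)-v-b\cdot y\ge-\tfrac{1-\eta}2\|y\|^2 .$$
For the other direction, multiplying (1) by $\kappa$ gives $\kappa p(\theta+r)\le v+(b+\kappa g(\theta))\cdot r+\frac\kappa2\|r\|^2$ for all $r$. Therefore
$$\begin{aligned}
P(\theta+y)-v-b\cdot y&\le\sup_r\Big\{\kappa g(\theta)\cdot r+\frac\kappa2\|r\|^2-\frac\mu2\|y-r\|^2\Big\}\\
&\le\sup_r\Big\{(\kappa g(\theta)+\mu y)\cdot r-\frac\eta2\|r\|^2\Big\}\\
&=\frac{\|\kappa g(\theta)+\mu y\|^2}{2\eta}\ \le\ \frac{\gamma^2+\|y\|^2}\eta .
\end{aligned}$$
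In particular $P$ is finite. Since $P(a)+\frac\mu2\|a\|^2$ is convex, $P$ is continuous.

We have verified (3) with $M=1/\eta$. By Lemma 3, the loss is at most $(400/\eta^2)\,\mathbb E[\gamma^2+v^2/B^2]$. Finally,
$$\mathbb E\big[\gamma^2+v^2/B^2\big]=\kappa^2\,\mathbb E\|g\|^2+\frac{\operatorname{Var}p}{(1+\delta)^2B^2}\le C . \qquad∎$$

*Proof of Theorem 4.* Apply Lemmas 1 and 2 with bias $(1+\delta)b$. They give one-dimensional tariffs $(p_i,g_i)$ of total cost at most $13L/4$. The function $p(x)=\sum_ip_i(x_i)$, together with $g(x)=(g_i(x_i))_i$, is an $n$-dimensional tariff. By independence, its cost is the sum of the costs. Lemma 5 turns it into a budget mechanism. ∎

The same argument shows that, for every independent prior,
$$\frac4{13}\sum_iQ_i(b)\ \le\ \mathrm{OPT}(b)\ \le\ \frac{6400}{\delta^2}\sum_iQ_i\big((1+\delta)b\big).$$

When $F_i$ has finite support, $Q_i$ is a convex quadratic program. Its variables are the values of $p_i$ and $g_i$ on the support, and its constraints are (1) for pairs of support points. A solution extends to $\mathbb R$ as the minimum of the parabolas on the right side of (1). The prices can thus be computed in polynomial time, one decision at a time.

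### 5.3 Many Identical Decisions

For repeated decisions, the relaxation becomes exact. Let $G$ be a distribution on $\mathbb R$ with support $K$ and finite variance $\sigma^2$, and let $\beta>0$. Define
$$V^*=\inf\Big\{\operatorname{Var}_G\big(\theta-w(\theta)/\beta\big)\ :\ |w(s)-w(t)|\le\tfrac12(s-t)^2\text{ for all }s,t\in K\Big\}.$$

**Theorem 5.** *Suppose that there are $n$ i.i.d. states with law $G$, and that every bias equals $\beta$. As $n\to\infty$, both $\mathrm{OPT}$ and the infimum of the loss over budget mechanisms converge to $V^*$. If $K$ is an interval, then $V^*=\sigma^2$, and the half-space $\{a:\sum_ia_i\le n\,\mathbb E\theta_1\}$ attains this limit.*

The theorem concerns the total loss over all $n$ decisions. It shows that asymptotically the principal can improve on Frankel's half-space only by exploiting gaps in the support. For example, two states at distance $d$ with probabilities $q$ and $1-q$ give $V^*=q(1-q)\big(d-\frac{d^2}{2\beta}\big)_+^2$. The proof is in Appendix A.1.

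## 6 Delegation with Correlated States

Without independence, the relaxation no longer splits across decisions. It still controls the value of randomization.

**Theorem 6.** *Let $F$ be any prior and let $\delta\in(0,1]$. If some mechanism has loss $L$ for bias $(1+\delta)b$, then some delegation set has loss at most $20800\,L/\delta^2$ for bias $b$.*

*Proof.* Apply Lemma 1 with bias $(1+\delta)b$ and $\epsilon=1$, followed by Lemma 5. ∎

**The larger bias is necessary.** At equal biases, no class of deterministic mechanisms has a constant guarantee. Appendix A.2 proves the following.

**Theorem 7.** *For every $\epsilon\in(0,1/10]$, there is a prior on five states in $\mathbb R^3$ for which every delegation set has loss at least $\mathrm{OPT}/(32\epsilon)$, and $\mathrm{OPT}>0$.*

## References

- R. Alonso, T. Gan and J. Hu (2026). Robust delegation. arXiv:2612.19784.
- R. Alonso and N. Matouschek (2008). Optimal delegation. *Review of Economic Studies* 75(1).
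- M. Amador and K. Bagwell (2013). The theory of optimal delegation with an application to tariff caps. *Econometrica* 81(4).
- M. Babaioff, N. Immorlica, B. Lucier and S. M. Weinberg (2020). A simple and approximately optimal mechanism for an additive buyer. *Journal of the ACM* 67(4).
- I. Ball and D. Kattwinkel (2023). Quota mechanisms: finite-sample optimality and robustness. arXiv:2309.07363.
- S. G. Bobkov (1999). Isoperimetric and analytic inequalities for log-concave probability measures. *Annals of Probability* 27(4).
- J. Bulow and P. Klemperer (1996). Auctions versus negotiations. *American Economic Review* 86(1).
- S. Dharmadhikari and K. Joag-Dev (1988). *Unimodality, Convexity, and Applications.* Academic Press.
- A. Frankel (2014). Aligned delegation. *American Economic Review* 104(1).
- A. Frankel (2016). Delegating multiple decisions. *American Economic Journal: Microeconomics* 8(4).
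- J. Hájek (1968). Asymptotic normality of simple linear rank statistics under alternatives. *Annals of Mathematical Statistics* 39(2).
- J. Hartline and T. Roughgarden (2009). Simple versus optimal mechanisms. *EC*.
- B. Holmström (1984). On the theory of delegation. In *Bayesian Models in Economic Theory.* North-Holland.
- M. Jackson and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. *Econometrica* 75(1).
- A. Khodabakhsh, E. Pountourakis and S. Taggart (2024). Simple delegated choice. *SODA*.
- A. Kleiner (2026). Optimal delegation in a multidimensional world. arXiv:2208.11835, version of September 2026.
- F. Koessler and D. Martimort (2012). Optimal delegation with multi-dimensional decisions. *Journal of Economic Theory* 147(5).
- E. Kováč and T. Mylovanov (2009). Stochastic mechanisms in settings without monetary transfers: the regular case. *Journal of Economic Theory* 144(4).
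- J.-M. Lasry and P.-L. Lions (1986). A remark on regularization in Hilbert spaces. *Israel Journal of Mathematics* 55.
- J.-C. Rochet (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16(2).
- *AI Alignment: Incomplete Communication and Guardrail Design* (2026). arXiv:2612.31995.

## A Supplementary Materials

### A.1 Proof of Theorem 5

Here $B^2=n\beta^2$. Call $w:K\to\mathbb R$ *feasible* if it satisfies the constraint in the definition of $V^*$. Inequality (4), applied with weight vector $b$, shows that the half-space in the theorem has loss at most $\sigma^2$ for every $n$.

We will use the following observation. Suppose that $s<t$ lie in $K$, and that $K$ has no gap longer than $h$ between them. Then they are joined by an increasing chain in $K$ with steps of at most $2h$. Summing the constraint along this chain gives, for feasible $w$,
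$$|w(t)-w(s)|\le h(t-s). \tag{6}$$
If $K$ is an interval, letting $h\to0$ shows that feasible functions are constant, so $V^*=\sigma^2$. It remains to prove the two limits.

**Lower bound.** Let $L\le\sigma^2$ be the limit inferior of $\mathrm{OPT}$. Along a subsequence of $n$, choose mechanisms with losses $L_n\to L$. Fix $\epsilon\in(0,1]$. Apply Lemmas 1 and 2, and average the $n$ resulting tariffs. By convexity, this gives a tariff $(\bar p_n,\bar g_n)$ for $(G,\beta)$ with
$$\mathbb E\bar g_n^2\le\frac{L_n}{\epsilon^2n}\qquad\text{and}\qquad\operatorname{Var}\bar p_n\le(1+\epsilon/2)^2\beta^2L_n .$$
Pass to a further subsequence. There is then a set $K'\subseteq K$ of probability one on which $\bar g_n\to0$ and (1) holds for every $n$.

Let $w_n(t)=\beta t-\bar p_n(t)$, shifted to vanish at a fixed point of $K'$. For $s,t\in K'$, applying (1) at both points gives
$$\limsup_n|w_n(s)-w_n(t)|\le\tfrac12(s-t)^2 . \tag{7}$$
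By a diagonal argument, we may assume that $w_n$ converges on a countable dense subset of $K'$. By (7), it then converges on all of $K'$. The limit extends by continuity to a feasible function $w$ on $K$.

Write the variance as half the mean squared difference of two independent copies. Fatou's lemma then gives
$$\beta^2V^*\le\operatorname{Var}(\beta\theta-w(\theta))\le\liminf_n\operatorname{Var}\bar p_n\le(1+\epsilon/2)^2\beta^2L .$$
Letting $\epsilon\to0$ proves $L\ge V^*$.

**Reducing to step functions.** Let $w$ be feasible with finite objective, so that $w\in L^2(G)$. We modify $w$ in four steps. Each changes it by an arbitrarily small amount in $L^2(G)$.

1. Clip the values of $w$ to a large bounded interval. This preserves feasibility.
2. Clip its argument to $[t_-,t_+]$, where $t_\pm\in K$ and this interval has probability close to one. This also preserves feasibility.
3. Fix a small $h$. Finitely many gaps of $K$ in $[t_-,t_+]$ are longer than $h$. Removing them cuts $\mathbb R$ into closed intervals $I_1,\dots,I_m$ that cover $K$. Replace $w$ by the function that is constant on each $I_j$, agrees with $w$ at $t_-$, and has the same jump as $w$ across each removed gap. By (6), this changes $w$ by at most $h(t_+-t_-)$ everywhere on $K$.
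4. Multiply by a constant slightly below one.

The jump across a removed gap of length $d$ is now strictly less than $d^2/2$ in absolute value. So there are $\mu\in(0,1)$ and $\lambda>0$ such that every removed gap has $d>2\lambda$ and jump at most $\frac\mu2(d-2\lambda)^2$ in absolute value.

Let $w_j$ be the value of $w$ on $I_j$, and let $J_j$ be the closed $\lambda$-neighborhood of $I_j$. Summing jumps gives $|w_j-w_l|\le\frac\mu2\operatorname{dist}(J_j,J_l)^2$ for all $j,l$. Hence the continuous function
$$W(x)=\min_j\Big\{w_j+\frac\mu2\operatorname{dist}(x,J_j)^2\Big\}$$
equals $w_j$ on $J_j$. It also satisfies $W(x+z)\le w_j+\frac\mu2z^2$ for $x\in J_j$ and all $z$.

**Upper bound.** Let $V=\operatorname{Var}(\theta_1-w(\theta_1)/\beta)$ for this step function. It suffices to give budget mechanisms with loss at most $V+o(1)$. Let $c=\mathbb E[\beta\theta_1-w(\theta_1)]$, and offer a completion of $S=\{P\le0\}$, where
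$$P(a)=\sum_i\big(\beta a_i-W(a_i)-c\big).$$
Choose $t_0\in(0,1/2)$ with $\beta t_0\le\lambda$ and $(1+t_0)\mu<1$. For a state $\theta\in K^n$, put $v=P(\theta)$ and $t=v/B^2$.

Suppose that $|t|\le t_0$, and let $a^*=\theta-tb$. Each $a_i^*$ lies in the same $J_j$ as $\theta_i$. Therefore $P(a^*)=0$, and $P(a^*+z)\ge b\cdot z-\frac\mu2\|z\|^2$ for all $z$. If $a^*+z\in S$, it follows that
$$\|a^*+z-\theta-b\|^2=(1+t)^2B^2-2(1+t)\,b\cdot z+\|z\|^2\ \ge\ (1+t)^2B^2+\big(1-(1+t)\mu\big)\|z\|^2 .$$
So $a^*$ is the agent's unique favorite point of $S$. By Lemma 3(i) he chooses it, and the principal loses $v^2/B^2$.

If $|t|>t_0$, she loses at most $16B^2\le(16/t_0^2)\,v^2/B^2$. The variable $v$ is a sum of $n$ i.i.d. centered terms, and $\mathbb Ev^2/B^2=V$. The total loss is therefore at most
$$V+\frac{16}{t_0^2}\;\mathbb E\Big[\frac{v^2}{B^2}\,\mathbf 1\{|v|>t_0B^2\}\Big].$$
By the central limit theorem, $v^2/B^2$ converges in distribution to a variable with the same mean $V$, so it is uniformly integrable. By Chebyshev's inequality, $\Pr[|v|>t_0B^2]\to0$. The second term therefore vanishes as $n\to\infty$. ∎

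### A.2 Proof of Theorem 7

Let $b=(1,0,0)$, and take the unit vectors
$$u_1,u_2=\big(-\tfrac35,\pm\tfrac45,0\big),\qquad u_3,u_4=\big(\tfrac35,0,\pm\tfrac45\big).$$
The state is $0$ with probability $\epsilon^2$. Otherwise it is uniform on the four *common* states $\theta^k=(1-\epsilon)u_k-b$. The agent's ideal point in state $\theta^k$ is $(1-\epsilon)u_k$.

**A randomized mechanism.** Assign action $\theta^k$ to state $\theta^k$. Assign to state $0$ a lottery with mean $0$ and total variance $2\epsilon$. The loss is $2\epsilon^3$, and we check incentive compatibility.

In state $\theta^k$, the agent's own action gives him loss $1$. The lottery gives $(1-\epsilon)^2+2\epsilon\ge1$. Action $\theta^j$ gives
$$1+(1-\epsilon)\Big[(1-\epsilon)\|u_j-u_k\|^2-2\,b\cdot(u_j-u_k)\Big].$$
The inner product is positive only when $j\in\{3,4\}$ and $k\in\{1,2\}$. In that case the bracket equals $(1-\epsilon)\frac{68}{25}-\frac{12}5$, which is positive because $\epsilon\le1/10$.

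In state $0$, the lottery gives him loss $1+2\epsilon$, while each $\theta^k$ gives at least $(2-\frac35)^2>1+2\epsilon$. Hence $\mathrm{OPT}\le2\epsilon^3$.

Also $\mathrm{OPT}>0$. If mechanisms had loss tending to zero, their lotteries would converge in mean square to the states themselves. The common states would then strictly prefer the lottery of state $0$.

**Deterministic mechanisms.** Let $a$ be the action chosen in state $0$. If $\|a\|>1/4$, the loss is at least $\epsilon^2/16$. So suppose that $\|a\|\le1/4$, and let $m=\max_ku_k\cdot a$.

We have $m\ge\frac35|a_1|$ and $2m\ge\frac45(|a_2|+|a_3|)$. Hence $\|a\|^2\le(\frac{25}9+\frac{25}4)m^2\le16m^2$. For a maximizing $k$,
$$\|a-(1-\epsilon)u_k\|^2\le(1-\epsilon)^2-\tfrac{1-\epsilon}2\|a\|+\|a\|^2\le(1-\epsilon)^2 .$$
Since $a$ is available, the agent's choice in state $\theta^k$ is within $1-\epsilon$ of his ideal point. That ideal point is at distance $1$ from $\theta^k$, so his choice is at distance at least $\epsilon$ from $\theta^k$. The loss is then at least $\epsilon^2(1-\epsilon^2)/4\ge\epsilon^2/16$.

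In both cases the loss is at least $\epsilon^2/16\ge\mathrm{OPT}/(32\epsilon)$. ∎
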